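# Asymptotic properties of accelerating, rotating and charged black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the shear, the news function and the mass and angular momentum aspects of two families of radiative spacetimes. The first is the accelerating Plebański–Demiański metric without cosmological constant, with arbitrary rotation, NUT parameter and charges. The second consists of the vacuum soliton metrics which generalize the C-metric to any number of rotating black holes. The regularity of these quantities at the poles is decided by one complex constant. In the regular case the total Bondi mass is an explicit Abel integral and has the sign of the Bondi time. We obtain its convergent expansion for large times, its expansion for small times including a logarithmic term, and an elementary expression for all times in the non-rotating small mass limit.

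## 1. Introduction

The C-metric, which represents a pair of uniformly accelerated black holes, has two natural extensions. The holes can be given rotation, charges and a NUT parameter, which leads to the Plebański–Demiański metric [2, 3], or their number can be increased [4, 5]. All these spacetimes are boost-rotation symmetric [6]. The symmetry fixes the news function and the mass aspect up to unspecified functions of $u/\sin\Theta$ [7, 8, 9], and it remains to find these functions for a given solution.

For the vacuum C-metric this was done by Sládek and Finley [1], using the conformal method of Tafel and coworkers [10]. They also found that the total mass behaves as $u^{-7}$ for large and as $u^{-1}$ for small Bondi time. Their construction was applied to the charged C-metric in [11], and Hou [12] has recently added the angular momentum aspect and the memory effects of the vacuum C-metric. None of these works includes rotation.

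The rotating type D metrics are known to radiate precisely when they accelerate [13]. Their Bondi data were studied by Lazkoz and Valiente Kroon [14], who also review the earlier linearized results of Farhoosh and Zimmerman. They reduced the problem to ordinary differential equations and found the first terms of a formal late time series, leaving open the exact solution, the general term and the convergence. Here we obtain all three for the Plebański–Demiański metric. We also treat any number of rotating black holes in vacuum, for which we know of no earlier explicit news function.

We use the signature $(-+++)$ and denote the physical metric by $\tilde g$, with connection $\nabla$ and wave operator $\Box$. In Bondi–Sachs coordinates $(u,R,\Theta,\Phi)$ [15], an electrovacuum metric has $\tilde g^{uu}=\tilde g^{uA}=0$, $\det\tilde g_{AB}=R^4\det s_{AB}$ and

$$
\begin{aligned}
\tilde g^{uR}&=-1+O(R^{-2}), & \tilde g^{RR}&=1-2M/R+O(R^{-2}),\\
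\tilde g^{RA}&=\tfrac12R^{-2}D_BC^{AB}+O(R^{-3}), & \tilde g_{AB}&=R^2s_{AB}+RC_{AB}+O(1),
\end{aligned}\tag{1}
$$

where $s_{AB}$ and $D_A$ refer to the unit sphere. The complex shear is $c=\frac12(C_{\Theta\Theta}+iC_{\Theta\Phi}/\sin\Theta)$, and $c_{,u}$ is the news function. The modified mass aspect [10] and the total mass are

$$
\hat M=M-\tfrac14D_AD_BC^{AB},\qquad m_B(u)=\frac1{4\pi}\oint\hat M\sin\Theta\,d\Theta\,d\Phi .\tag{2}
$$

Let $\mathbf m$ be a complex null vector orthogonal to $\nabla u$, with leading angular part $(\partial_\Theta+i\partial_\Phi/\sin\Theta)/(\sqrt2R)$. It follows directly from (1) that

$$
\Box u=-\frac2R+O(R^{-3}),\qquad 
\hat M=\lim_{R\to\infty} R\big(1-\tfrac12R\,\Box R\big),\qquad 
c=\lim_{R\to\infty} R^2\,\mathbf m^a\mathbf m^b\nabla_a\nabla_bu .\tag{3}
$$

The second relation is Tafel's formula for $\hat M$, written in terms of the physical metric. All three can be evaluated in any coordinates. We evaluate them in coordinates adapted to the orbits of the symmetry group, so that no assumption on the Petrov type is needed.

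Sections 2 and 3 express the Bondi data through two coefficients of the metric. These coefficients are computed for the two families in sections 4 and 5. Section 6 treats the poles, section 7 the total mass and its limits, and section 8 the small mass limit.

## 2. Conformal factor

Near $\mathcal J^+$ both Killing vectors are spacelike. We write them as $\partial_S$ and $\partial_\Phi$, where $\Phi$ has period $2\pi$, and put $Z=S+i\Phi$. We will show that both families can be brought to the form

$$
\tilde g=e^{2\beta}\big(H\,dU^2-2\,dU\,dr\big)+r^2\,\frac{|dZ+\nu\,d\bar Z|^2}{1-|\nu|^2},\tag{4}
$$

where $\beta$, $H$ and the complex function $\nu$ are smooth functions of $U$ and $1/r$, and

$$
\beta=O(r^{-2}),\qquad H=\frac{2\mu(U)}r+O(r^{-2}),\qquad \nu=\frac{\sigma(U)}r+O(r^{-2}).\tag{5}
$$

A dot will denote $d/dU$. Writing the last term of (4) as $r^2\gamma_{AB}dx^Adx^B$, with $\det\gamma=1$, we have

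$$
\Box f=-e^{-2\beta}\Big[\frac2r(rf)_{,Ur}+\frac1{r^2}(r^2Hf_{,r})_{,r}\Big]+\frac1{r^2}\gamma^{AB}f_{,AB}.\tag{6}
$$

The conformal factor $1/r$ induces on $\mathcal J^+$ the metric $|dZ|^2$ of a cylinder. The unit sphere has the metric $|dZ|^2/h^2$, where

$$
h=\cosh S=\frac1{\sin\Theta},\qquad \tanh S=-\cos\Theta .\tag{7}
$$

Hence $R=hr+O(1)$. The condition $\tilde g^{uR}\to-1$ is then met by the solution of the eikonal equation with

$$
u=U\sin\Theta+O(r^{-1}).\tag{8}
$$

This choice fixes the supertranslations, up to the origin of $U$.

By (6), any smooth term of order $r^{-1}$ in $f$ contributes only $O(r^{-3})$ to $\Box f$. We therefore do not need the remainder in (8), and

$$
\Box u=-\frac2{hr}+\frac U{r^2}\Big(\frac1h-\frac2{h^3}\Big)+O(r^{-3}).
$$

Comparison with (3) gives the calibrated conformal factor $\Omega=1/R$:

$$
R=hr+U\eta+O(r^{-1}),\qquad \eta=\frac h2-\frac1h .\tag{9}
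$$

## 3. Mass aspect and the news function

The remainder in (9) is irrelevant for the same reason. Using $\gamma^{SS}=1-2\,\mathrm{Re}\,\sigma/r+O(r^{-2})$, we obtain

$$
\Box R=\frac2{hr}+\frac{U\eta_{,SS}-2h(\mu+\mathrm{Re}\,\sigma)}{r^2}+O(r^{-3}).\tag{10}
$$

Since $\eta+\frac12h^2\eta_{,SS}=\frac14h^3$, the second relation (3) yields

$$
\boxed{\ \hat M=\frac{\hat\mu(U)}{\sin^3\Theta},\qquad \hat\mu=\mu+\mathrm{Re}\,\sigma-\frac U4,\qquad U=\frac u{\sin\Theta}.\ }\tag{11}
$$

No integration in $u$ was used, so (11) contains no undetermined function of the angles.

To find the shear we use the vectors $X_\Phi=\partial_\Phi$ and $X_S=\partial_S-(u_{,S}/u_{,U})\partial_U$, which are orthogonal to $\nabla u$. On $\mathcal J^+$ we have $X_S=\partial_S-U\cos\Theta\,\partial_U$.

In the Hessian of $u$ along these vectors, the second partial derivatives contribute $-(U/h)\,dS^2+O(r^{-1})$. The only Christoffel symbol contributing more than $O(r^{-1})$ is $\Gamma^U_{AB}=\frac12e^{-2\beta}(r^2\gamma_{AB})_{,r}$. On the span of $X_S$ and $X_\Phi$ we thus have

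$$
\nabla\nabla u=-\frac{u_{,U}}r\,\tilde g+\frac1{2h}\big(\bar\sigma\,dZ^2+\sigma\,d\bar Z^2\big)-\frac Uh\,dS^2+O(r^{-1}).\tag{12}
$$

The first term vanishes on $\mathbf m$, whose leading part is $(X_S+iX_\Phi)/(\sqrt2r)$. Therefore

$$
\boxed{\ c=\frac{\sigma-\frac12U}{\sin\Theta},\qquad c_{,u}=\frac{\dot\sigma-\frac12}{\sin^2\Theta}.\ }\tag{13}
$$

In axial symmetry $M=\hat M+\mathrm{Re}\,\eth^2\bar c$, where $\eth^2\bar c=\frac12\partial^2(\bar c\sin^2\Theta)/\partial(\cos\Theta)^2$ at constant $u$. From (13) we get $\eth^2\bar c=\frac12h^3(U^2\ddot{\bar\sigma}\cos^2\Theta+U\dot{\bar\sigma}-\bar\sigma)$, and so

$$
M=\frac1{\sin^3\Theta}\Big[\mu-\frac U4+\frac12\,\mathrm{Re}\big(\sigma+U\dot\sigma+U^2\ddot\sigma\cos^2\Theta\big)\Big].\tag{14}
$$

The derivative of (11) can be written as

$$
\hat M_{,u}=-\frac{\mathcal F}{\sin^4\Theta},\qquad 
\mathcal F=\big|\dot\sigma-\tfrac12\big|^2+\mathcal E,\qquad 
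\mathcal E\equiv-\dot\mu-|\dot\sigma|^2 .\tag{15}
$$

By the Bondi mass loss formula, $\mathcal E$ is the electromagnetic part of the energy flux.

Finally we determine the angular momentum aspect, represented by the leading Weyl scalar $\Psi_1^0$. In a null tetrad adapted to the group orbits, the isometry $Z\to-Z$ forces $\Psi_1=\Psi_3=0$. On $\mathcal J^+$ the Bondi tetrad differs from this one by the rescaling with $h$ and by a null rotation about the generator. The form of $X_S$ shows that the parameter of this rotation is $\chi=-U\cos\Theta/\sqrt2$. Hence

$$
\begin{gathered}
\Psi_4^0=h^3\psi_4,\quad \Psi_3^0=h^3\chi\psi_4,\quad \Psi_2^0=h^3(\psi_2+\chi^2\psi_4),\quad \Psi_1^0=h^3(3\chi\psi_2+\chi^3\psi_4),\\
\psi_4=-\ddot{\bar\sigma},\qquad \psi_2=-\mu-\sigma\dot{\bar\sigma}.
\end{gathered}\tag{16}
$$

The second line follows from the standard relations $\Psi_4^0=-\bar c_{,uu}$ and $\Psi_2^0+c\,\bar c_{,u}+\eth^2\bar c=-\hat M$, which also fix our sign conventions.

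## 4. The Plebański–Demiański metric

With vanishing cosmological constant and acceleration $A>0$, the metric reads

$$
\tilde g=\frac1{A^2(x-z)^2}\Big[\Xi\Big(\frac{dx^2}{G(x)}-\frac{dz^2}{G(z)}\Big)+\frac{G(z)}\Xi(dt-\omega x^2d\psi)^2+\frac{G(x)}\Xi(d\psi+\omega z^2dt)^2\Big],\tag{17}
$$

where $\Xi=1+\omega^2x^2z^2$ and

$$
G(x)=\sum_{l=0}^4g_lx^l,\qquad g_3+i\omega g_1=-2A(m+in),\qquad g_4+\omega^2g_0=-q^2A^2 .\tag{18}
$$

This is the form of [3] with $p=-x$, $r=-1/(Az)$, $\tau=t/A$, and with their twist parameter equal to $\omega/A$. The constants $m$ and $n$ are the mass and NUT parameters of Plebański and Demiański, and $q^2$ is the sum of the squared electric and magnetic charge parameters.

We take $x_2<z<x<x_3$, where $x_2$ and $x_3$ are consecutive simple roots of $G$ with $G>0$ between them. Then $\mathcal J^+$ lies at $x=z$. The choice of the axial Killing vector and of its period is described by a *complex* conicity parameter $K$:

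$$
t+i\psi=K(S+i\Phi).\tag{19}
$$

For $\omega=q=0$, real $K$ and $y=-z$, this is the metric studied in [1].

Let $B(x)=1+i\omega x^2$ and $\Sigma=|B|^2$. The last two terms in the bracket of (17) equal

$$
\Xi^{-1}\Big|\sqrt{G(z)}\,(dt-\omega x^2d\psi)+i\sqrt{G(x)}\,(d\psi+\omega z^2dt)\Big|^2 .
$$

Comparing with (4), we find exactly

$$
r^2=\frac{|K|^2\sqrt{G(x)G(z)}}{A^2(x-z)^2},\qquad 
\nu=\frac{\bar K}K\,\frac{\bar B(x)\sqrt{G(z)}-\bar B(z)\sqrt{G(x)}}{B(x)\sqrt{G(z)}+B(z)\sqrt{G(x)}} .\tag{20}
$$

We introduce null coordinates by $x=X(s+\epsilon)$, $z=X(s-\epsilon)$, where $dX/ds=\sqrt{G(X)}$. From now on $x$ stands for the boundary value $X(s)$, and a prime for $d/dx$. The $(x,z)$ part of the metric becomes

$$
\frac{\Sigma}{A^2G\epsilon^2}\big(1+O(\epsilon^2)\big)\,ds\,d\epsilon ,
$$

while the Taylor expansion of (20) gives

$$
r^2=\frac{|K|^2}{4A^2\epsilon^2}-w+O(\epsilon^2),\qquad w=\frac{|K|^2}{A^2}\Big(\frac{G'^2}{16G}-\frac{G''}{12}\Big).\tag{21}
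$$

Eliminating $\epsilon$ in favour of $r$, we arrive at (4) and (5), with $dU=\Sigma\,ds/(A|K|G)$ and $\mu=-\dot w/2$. The coefficient $\sigma$ follows from the term of $\nu$ linear in $\epsilon$. Explicitly,

$$
\boxed{\begin{gathered}
U=\frac1{A|K|}\int\frac{\Sigma\,dx}{G^{3/2}},\qquad 
\sigma=-\frac{\bar K^2}{|K|}\,\frac{\bar BG'+4i\omega xG}{4AB\sqrt G},\qquad 
\mu=\frac{|K|^3\,T}{4A\Sigma\sqrt G},\\
T=\tfrac18G'^3-\tfrac14GG'G''+\tfrac16G^2G''' .
\end{gathered}}\tag{22}
$$

Together with (11)–(16), this determines the Bondi data. In particular, the news function is

$$
c_{,u}=\frac1{2\sin^2\Theta}\Big[\bar K^2\Big(\frac{G'^2-2GG''}{4B^2}+\frac{i\omega G\,(xG'-2G)}{B^3}\Big)-1\Big].\tag{23}
$$

For $\omega=0$ and real $K$, our expressions for $\hat M$, $c_{,u}$ and $M$ reduce to equations (27), (32) and (35) of [1], with their supertranslation set to zero.

In Appendix A we verify the identities

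$$
\mathcal E=\frac{q^2A^2|K|^4G^3}{\Sigma^3},\qquad 
\frac{d\dot\sigma}{dx}=\frac{3A\bar K^2G}{B^4}\big[(m+in)\bar B+2q^2Ax\big].\tag{24}
$$

Since $\mu$ and $\sigma$ were computed independently, the vanishing of $\mathcal E$ for $q=0$ is also a check of (22).

## 5. Any number of black holes

Consider now the metric

$$
\tilde g=-\frac{e^\Gamma}r\,dv\,dw+r^2\,\frac{|dZ+\nu\,d\bar Z|^2}{1-|\nu|^2},\qquad r^2=v-w .\tag{25}
$$

The vacuum equations reduce to the Ernst equation and two compatible quadratures [16]:

$$
\begin{gathered}
\nu_{,vw}+\frac{\nu_{,w}-\nu_{,v}}{2r^2}+\frac{2\bar\nu\,\nu_{,v}\nu_{,w}}{1-|\nu|^2}=0,\\
\Gamma_{,v}=\frac{2r^2|\nu_{,v}|^2}{(1-|\nu|^2)^2},\qquad 
\Gamma_{,w}=-\frac{2r^2|\nu_{,w}|^2}{(1-|\nu|^2)^2}.
\end{gathered}\tag{26}
$$

We use the soliton solutions of Belinski and Zakharov, in the polynomial form due to Neugebauer [17]. Choose real constants $w_0>w_1>\dots>w_{2N}$ and phases $\alpha_0,\dots,\alpha_{2N}$, with $|\alpha_j|=1$. Put

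$$
w=w_0+\tau^2,\qquad \rho_0=\tau\in\mathbb R,\qquad \rho_j=\sqrt{w-w_j}\quad(j\ge1).
$$

Then $\nu$ is the leading coefficient of the polynomial $P(k)=\nu k^N+\dots$ which, together with $Q(k)=k^N+\dots$, solves the linear system

$$
\sqrt{v-w_j}\;P(w_j)=\alpha_j\rho_j\,Q(w_j),\qquad j=0,\dots,2N .\tag{27}
$$

For completeness, the Ernst equation is verified in Appendix C.

For $\alpha_0=\alpha_{2i-1}=1$ and $\alpha_{2i}=-1$ ($i=1,\dots,N$), this is the Weyl superposition of an acceleration horizon ending at $w_0$ and $N$ rods $(w_{2i},w_{2i-1})$. It describes the $N$ pairs of non-rotating black holes of [4]. General phases make the Killing vectors non-orthogonal and give the rotating version, cf. [5]. We use only a neighbourhood of $\mathcal J^+$, which lies at $v\to\infty$, and make no claim about the regularity of the interior.

In this limit we rescale $\sqrt v\,P\to P=\sigma k^N+\dots$, and (27) becomes

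$$
P(w_j)=\alpha_j\rho_j\,Q(w_j).\tag{28}
$$

Expanding the polynomials in powers of $w-k$, we see that the determinant of this system is, up to sign,

$$
\Delta=\det\big(1,\ \rho_j^2,\dots,\rho_j^{2N},\ \alpha_j\rho_j,\ \alpha_j\rho_j^3,\dots,\alpha_j\rho_j^{2N-1}\big)_{j=0,\dots,2N}.\tag{29}
$$

This determinant never vanishes. Indeed, let $P,Q$ solve the homogeneous system, so that $\deg Q<N$, and let a bar conjugate the coefficients. The polynomial $P\bar P+(k-w)Q\bar Q$ has degree at most $2N$ and vanishes at the $2N+1$ points $w_j$, so it is zero. For real $k>w$ both terms are non-negative, whence $P=Q=0$.

It follows that $\sqrt v\,\nu$ is analytic in $\tau$ and $1/v$ along the whole line $1/v=0$. By (26), $\Gamma=\Gamma_0(w)+O(1/v)$ with an analytic remainder, and $\Gamma_{0,w}=-2|\sigma_{,w}|^2$. Substituting $dv=2r\,dr+dw$ in (25), we obtain (4) and (5), with $dU=e^{\Gamma_0}dw$ and again $\mu=-\dot w/2$.

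The quadrature for $\Gamma_0$ is performed in Appendix C and gives $e^{\Gamma_0}\propto|\Delta|^2/(\rho_0\cdots\rho_{2N})$. The metric is therefore analytic in $\tau$ across $\tau=0$, and

$$
\boxed{\ U=C\int\frac{|\Delta|^2\,d\tau}{\rho_1\cdots\rho_{2N}},\qquad 
\sigma=\frac{\Delta_1}\Delta,\qquad 
\mu=-\frac{\rho_0\rho_1\cdots\rho_{2N}}{C\,|\Delta|^2},\qquad \mathcal E=0.\ }\tag{30}
$$

Here $C>0$ is a constant, and $\Delta_1$ is obtained from $\Delta$ by replacing the column $\rho_j^{2N}$ with $\alpha_j\rho_j^{2N+1}$. As for a single pair of holes, the news function is algebraic in a parameter along the generators, and the Bondi time is given by one quadrature. For real phases $\Delta$ is a Vandermonde determinant in the variables $\alpha_j\rho_j$, and $\sigma=\sum_j\alpha_j\rho_j$.

## 6. Regularity near the poles

At fixed $u\neq0$, both poles correspond to $U\to\pm\infty$, with the sign of $u$. We first show that the two families behave alike there. At each end there are a real constant $U_\pm$ and a complex constant $\kappa_\pm$ such that, with $V=U-U_\pm$,

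$$
\frac\sigma V\ \text{and}\ \frac\mu V\ \text{are analytic in }V^{-2}\text{ near }0,\qquad 
\dot\sigma=\tfrac12\kappa_\pm^2+O(V^{-4}),\qquad \mathcal E=O(V^{-6}).\tag{31}
$$

For the Plebański–Demiański metric, the ends $U\to-\infty$ and $U\to+\infty$ are the roots $x_2$ and $x_3$. Near a simple root $x_i$, the coordinate $x$ is an even analytic function of $\sqrt G$. By (22), $\sigma$, $\mu$ and exactly one choice $V$ of the integral for $U$ are odd functions of $\sqrt G$ with a simple pole. This gives the first statement, and also $x-x_i=O(V^{-2})$. The other two follow from (24). Equation (23) then gives the complex conicity

$$
\kappa_\pm=\frac{\bar K\,|G'(x_i)|}{2\,(1+i\omega x_i^2)} .\tag{32}
$$

For the solitons, put $\alpha_0^\pm=\alpha_0$ and $\alpha_j^\pm=\pm\alpha_j$ for $j\ge1$. From now on we assume that

$$
\det\big(1,w_j,\dots,w_j^N,\ \alpha_j^\pm,\ \alpha_j^\pm w_j,\dots,\alpha_j^\pm w_j^{N-1}\big)\neq0
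$$

for both signs. This holds for the non-rotating black holes. There a homogeneous solution has $P=Q$ at $N+1$ points, hence everywhere, and $P=-Q$ at $N$ points, hence $Q=0$. The assumption therefore holds for an open dense set of phases.

Under this assumption, (28) shows that $Q$ and $P/\sqrt w$ are analytic in $1/w$ as $\tau\to\pm\infty$. Thus

$$
\sigma=\pm s_0\sqrt w\,\big(1+s_1w^{-1}+s_2w^{-2}+\dots\big).
$$

The coefficient of $k^N$ in the second equation (C.2) gives $2\bar\sigma\sigma_{,w}=1+O(w^{-2})$. Hence $|s_0|=1$ and $s_1$ is real, so that $s_1$ can be removed by a common shift of $v$, $w$ and the $w_j$. Integrating $(\ln|\dot w|)_{,w}=2|\sigma_{,w}|^2$, we find

$$
\dot w=\pm\lambda\sqrt w\Big(1+\frac{3\,\mathrm{Re}\,s_2}{2w^2}+\dots\Big),\qquad 
\dot\sigma=\frac{\lambda s_0}2\Big(1-\frac{3s_2-\frac32\mathrm{Re}\,s_2}{w^2}+\dots\Big),\tag{33}
$$

where $\lambda>0$ is proportional to $1/C$. Up to a constant, $U=\int dw/\dot w$ is odd in $\sqrt w$. This proves (31), with $\kappa_\pm^2=\lambda s_0$.

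Inserting (31) into (13), we obtain near the poles

$$
c=\frac{(\kappa_\pm^2-1)\,u}{2\sin^2\Theta}-\frac{\kappa_\pm^2U_\pm}{2\sin\Theta}+O(\sin^2\Theta),\qquad \pm u>0 .\tag{34}
$$

If $\kappa_\pm^2\ne1$, the news function is not square integrable on any of these cuts. If $\kappa_\pm^2=1$, the shear is bounded for exactly one origin of $U$, namely $U_\pm=0$.

Suppose that both conditions hold. Then $\sigma-U/2$ and $\hat\mu$ are odd Laurent series in $1/U$, with derivatives $O(U^{-4})$ and $O(U^{-6})$ respectively. An odd series has no constant term, and so

$$
\sigma=\frac U2+\frac{\sigma_3}{U^3}+O(U^{-5}),\qquad 
\hat\mu(U)=\int_U^{\pm\infty}\mathcal F\,dU=O(U^{-5}).\tag{35}
$$

Consequently $c/\sin^2\Theta$ and $\hat M/\sin^2\Theta$ are analytic functions of $\sin^2\Theta$.

To summarize, *the Bondi data extend smoothly over both poles for all $\pm u>0$ if and only if $\kappa_\pm^2=1$ and $U_\pm=0$.* This can always be arranged at one end. In (17) we take $K=2\bar B(x_i)/|G'(x_i)|$, and in (30) we adjust $C$ and the common phase of the $\alpha_j$. For (17), Appendix B shows that the conformal metric itself then extends analytically over the poles. For the solitons we assert only the smoothness of the Bondi data.

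At the other end, (34) describes the vacuum transition studied in [11, 12]. If $\kappa_+=1$ in (32), then $\kappa_-^2$ is not real exactly when $\omega\neq0$ and $x_2\ne-x_3$. In that case the early time news function contains both polarizations.

## 7. Total mass and the Bondi time limits $u\to\pm\infty$ and $u\to0$

From now on we work on a regular half $\pm u>0$ of $\mathcal J^+$. We exclude the non-radiating case $\mathcal F\equiv0$, which for (17) means $m=n=q=0$.

The function $\mathcal F$ is analytic and non-negative. By (35), $\hat M$ has the sign of $u$ everywhere off the poles. A supertranslation $\alpha$ changes $\hat M$ by $-\frac14(\triangle+2)\triangle\alpha$, where $\triangle$ is the Laplacian of the sphere [10], and this term has no monopole or dipole part. Thus *the Bondi four-momentum is timelike on every smooth cut of a regular half. It is future directed for $u>0$ and past directed for $u<0$.* The negative sign agrees with the vanishing ADM mass of the C-metric [19].

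On the cuts of constant $u$, equations (2) and (11) give $m_B=\int_0^\infty\hat\mu(u\cosh S)\,d(\sinh S)$. Integrating by parts, we obtain

$$
\boxed{\ m_B(u)=\frac1u\int_{|u|}^\infty\mathcal F(\pm U)\,\sqrt{U^2-u^2}\;dU .\ }\tag{36}
$$

In particular, $u\,m_B$ is positive and strictly decreasing in $|u|$.

By (31), $\mathcal F=\sum_{l\ge3}f_lU^{-2l}$, and this series converges for $|U|$ larger than some $U_*$. For $|u|>U_*$ we may integrate (36) term by term, which gives the convergent expansion

$$
m_B(u)=\sum_{l\ge3}\frac{(2l-4)!!}{(2l-1)!!}\,\frac{f_l}{u^{2l-1}} .\tag{37}
$$

For the Plebański–Demiański metric, $\mathcal F$ is a rational function of $x$ and $U^{-2}$ is a local coordinate at $x_i$. The general coefficient is therefore

$$
f_l=\frac1l\,\operatorname*{Res}_{x=x_i}\Big(U^{2l}\,\frac{d\mathcal F}{dx}\Big).
$$

The first two terms follow from (24) and (A.2):

$$
m_B=\frac{2f_3}{15\,u^5}+\frac8{35}\,\frac{3|\sigma_3|^2+Y_if_3}{u^7}+O(u^{-9}),\tag{38}
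$$

where, with all functions evaluated at $x_i$,

$$
f_3=\frac{16q^2\Sigma^2}{A^4G'^4},\qquad 
\sigma_3=-\frac{2\bar B^2\big[(m+in)\bar B+2q^2Ax_i\big]}{A^3G'^3},\qquad 
Y_i=\frac{2\Sigma G''-3\Sigma'G'}{A^2G'^2}.\tag{39}
$$

For the vacuum C-metric the leading term is $96m^2/(35A^6G'^6u^7)$, which is the result of [1].

The powers $u^{-5}$ and $u^{-7}$ were found in [14]. In our normalization, equation (86) of that paper has $8/5$ in place of the vacuum coefficient $24/35$. The value $8/5$ is the contribution of $c\,\bar c_{,u}$ alone, and the $u^{-7}$ term of $\Psi^0_2$ supplies the difference.

For the solitons, (38) holds with $f_3=0$, and (33) gives $\sigma_3=8s_2-4\,\mathrm{Re}\,s_2$. For the non-rotating black holes this equals $\frac12\big[(\sum\alpha_j^\pm w_j)^2-\sum\alpha_j^\pm w_j^2\big]$. In terms of the rod lengths $b_i=w_{2i-1}-w_{2i}$ and the gaps $d_i=w_{2i-2}-w_{2i-1}$,

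$$
\sigma_3=\Big(\sum_ib_i\Big)^2+\sum_{j\le i}d_jb_i\quad(u>0),\qquad\qquad 
\sigma_3=-\sum_{j\le i}d_jb_i\quad(u<0).\tag{40}
$$

No arrangement of these black holes can therefore cancel the $u^{-7}$ tail.

For the limit $u\to0^+$ we differentiate (36):

$$
(u\,m_B)_{,u}=-u\int_u^\infty\frac{\mathcal F\,dU}{\sqrt{U^2-u^2}}=\mathcal F(0)\,u\ln u+O(u),
$$

where we used $\mathcal F(U)=\mathcal F(0)+O(U)$ and the decay of $\mathcal F$. The case $u<0$ is the same, and so

$$
m_B(u)=\frac Lu+\frac{\mathcal F(0)}2\,u\ln|u|+O(u),\qquad L=\int_0^{\pm\infty}\hat\mu\,dU>0 .\tag{41}
$$

There is no constant term, and $0<u\,m_B<L$ at all times.

For the Plebański–Demiański metric, (21) and (22) show that $\hat\mu=\dot W$, where

$$
W=-\frac w2+\frac{\mathrm{Re}\,(\bar K\bar B^2/K)}{4A^2G}-\frac{U^2}8 .\tag{42}
$$

By Appendix A, $W\to-Y_i/6$ as $x\to x_i$. Hence $L=-Y_i/6-W(x_0)$, where $x_0$ is the point at which $U=0$.

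## 8. Small mass limit

Let $\omega=0$ and $G=1-x^2-2mAx^3-q^2A^2x^4$, with $mA$ and $qA$ both of order $\delta\to0$. We take $u>0$; the other half follows by reflection. To leading order $K=1$ and $x=p/\sqrt{1+p^2}$, where $p=AU$. Equation (24) gives

$$
\mathcal F=A^2\big[m^2(2-3x+x^3)^2+q^2(1-x^2)^3\big]+O\big(\delta^3(1+p)^{-6}\big).
$$

The estimate is uniform because $\mathcal F$ is jointly analytic in the parameters and in $U$, and near infinity in $U^{-2}$. Now

$$
(2-3x+x^3)^2=8-\frac{4p(3+2p^2)}{(1+p^2)^{3/2}}-\frac3{(1+p^2)^2}-\frac1{(1+p^2)^3},\qquad 
(1-x^2)^3=\frac1{(1+p^2)^3}.
$$

Put $\zeta=A|u|$ and integrate against $\sqrt{p^2-\zeta^2}\,dp$. The first two terms together give $2-2\zeta^2\ln(1+\zeta^{-2})$. The others follow from

$$
\int_\zeta^\infty\frac{\sqrt{p^2-\zeta^2}}{(p^2+a)^2}\,dp=\frac1{2a}-\frac{\zeta^2\operatorname{arsinh}(\sqrt a/\zeta)}{2a^{3/2}\sqrt{a+\zeta^2}}
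$$

and its derivative at $a=1$. With $\ell=\zeta^2(1+\zeta^2)^{-1/2}\operatorname{arsinh}(1/\zeta)$, the result is

$$
u\,m_B=m^2\Big[\frac{\zeta^2+2+(15\zeta^2+16)\,\ell}{8(1+\zeta^2)}-2\zeta^2\ln\big(1+\zeta^{-2}\big)\Big]
+q^2\,\frac{3\zeta^2+2-(3\zeta^2+4)\,\ell}{8(1+\zeta^2)}+O(\delta^3),\tag{43}
$$

uniformly in $u$. For small $u$ this gives $m_B\approx(m^2+q^2)/(4u)$. For large $u$ the two contributions to $m_B$ behave as $3m^2/(70A^6u^7)$ and $2q^2/(15A^4u^5)$, in agreement with (38).

## Appendix A. Some details of the computations

Write $\mathcal P=\frac18(G'^2-2GG'')$ and $\mathcal D=\frac12xG'-G$. Differentiating (22), and using $B'\bar B'-B\bar B''=B''\bar B$, we get

$$
\dot\sigma=-\frac{\bar K^2G^{3/2}}{2B^3}\Big[B(\sqrt G)''-B'(\sqrt G)'+B''\sqrt G\Big]=\bar K^2\,\frac{B\mathcal P+i\omega G\mathcal D}{B^3},\tag{A.1}
$$

which is (23). Since $\mathcal P'=-\frac14GG'''$, a second differentiation gives

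$$
\frac{d\dot\sigma}{dx}=\frac{\bar K^2G}{B^4}\Big[-\tfrac14B^2G'''+\tfrac32i\omega B\,(xG''-G')+6\omega^2x\mathcal D\Big].
$$

The bracket is linear in $G$ and equals $-\frac32(g_3+i\omega g_1)\bar B-6(g_4+\omega^2g_0)x$. This proves the second identity (24).

For the first, we use $GT'-\frac12G'T=4g_4G^3-4\mathcal P^2$ and (A.1) to obtain

$$
\frac{\Sigma^3\dot\mu}{|K|^4}=\Sigma\,(g_4G^3-\mathcal P^2)-\omega^2x^3GT,\qquad 
\frac{\Sigma^3|\dot\sigma|^2}{|K|^4}=\Sigma\mathcal P^2+\omega^2G\,(2x^2\mathcal P\mathcal D+G\mathcal D^2).
$$

The sum is $(g_4+\omega^2g_0)G^3$, because by Taylor's formula

$$
g_4x^4G^2-x^3T+2x^2\mathcal P\mathcal D+G\mathcal D^2=G^2\big(G-xG'+\tfrac12x^2G''-\tfrac16x^3G'''+g_4x^4\big)=g_0G^2 .
$$

Near a regular root put $\xi=x-x_i$, and evaluate all coefficients at $x_i$. With $K=2\bar B/|G'|$, the odd primitive in (22) satisfies

$$
U^2=\frac{\Sigma}{A^2G'\xi}\Big[1+\Big(\frac{3G''}{2G'}-\frac{2\Sigma'}\Sigma\Big)\xi+O(\xi^2)\Big].\tag{A.2}
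$$

Hence $G(x)/\Sigma(x)=(AU)^{-2}\big(1+Y_iU^{-2}+O(U^{-4})\big)$. Integration of the second identity (24) gives

$$
\dot\sigma-\tfrac12=\frac{6A\xi^2}{G'B^2}\big[(m+in)\bar B+2q^2Ax_i\big]+O(\xi^3).
$$

These relations yield (38) and (39).

The three terms of (42) have poles $\Sigma/(A^2G'\xi)$ with the coefficients $-\frac18$, $\frac14$ and $-\frac18$, which cancel. Their constant terms, multiplied by $A^2G'^2$, are

$$
-\tfrac1{48}\Sigma G'',\qquad \tfrac14\Sigma'G'-\tfrac18\Sigma G'',\qquad \tfrac14\Sigma'G'-\tfrac3{16}\Sigma G'' .
$$

Adding them gives $W\to-Y_i/6$.

## Appendix B. Extension over the poles

For the charged C-metric, the existence of spherical cuts of $\mathcal J^+$ was shown by Ashtekar and Dray [18]. For (17), let $x$ and $z$ again be the bulk coordinates. Take $K=2\bar B(x_i)/|G_i'|$, where $G_i'=G'(x_i)$, and define

$$
X^1+iX^2=\sqrt a\,e^{i\Phi},\qquad X^0\pm X^3=\sqrt b\,e^{\pm S},\qquad a=G(x),\quad b=G(z).
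$$

Near $x_i$, the coordinates $x$ and $z$ are analytic in $a$ and $b$. The forms $a\,d\Phi$ and $b\,dS$ are analytic in the $X^\mu$. From (19),

$$
\begin{aligned}
\tfrac12|G_i'|\,(dt-\omega x^2d\psi)&=(1+\omega^2x^2x_i^2)\,dS-\omega(x^2-x_i^2)\,d\Phi,\\
\tfrac12|G_i'|\,(d\psi+\omega z^2dt)&=(1+\omega^2z^2x_i^2)\,d\Phi+\omega(z^2-x_i^2)\,dS .
\end{aligned}
$$

The second terms on the right contribute analytic terms to the conformal metric $A^2(x-z)^2\tilde g$. In the remaining part, the coefficients of $da^2/4a$ and $a\,d\Phi^2$ agree at $a=0$, and those of $-db^2/4b$ and $b\,dS^2$ agree at $b=0$. They therefore combine into multiples of $(dX^1)^2+(dX^2)^2$ and $(dX^3)^2-(dX^0)^2$, with analytic remainders.

The conformal metric is thus analytic. It is non-degenerate, since its volume element is $4\Xi|K|^2\,d^4X/|G'(x)G'(z)|$.

In these coordinates $\mathcal J^+$ is the cone $a=b$, on which

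$$
\sin\Theta\,e^{i\Phi}=\frac{X^1+iX^2}{X^0},\qquad u=\frac{U\sqrt G}{X^0}.
$$

For $U_\pm=0$, the function $U\sqrt G$ is analytic in $a$ and non-zero at $a=0$. The Bondi coordinates therefore extend analytically over both polar generators, for all $\pm u>0$.

## Appendix C. The soliton solutions

Put $a=\sqrt{v-k}$, $\rho=\sqrt{w-k}$, $\Pi(k)=\prod_j(k-w_j)$ and

$$
\mathsf T=\begin{pmatrix}aP&\rho Q\\ \rho\bar Q&a\bar P\end{pmatrix}.
$$

By (27), at $k=w_j$ (with $\rho=\rho_j$) the matrix $\mathsf T$ annihilates the constant vector $(1,-\alpha_j)^T$. Hence $\det\mathsf T=(1-|\nu|^2)\Pi$, and the matrices $\mathsf T_{,w}\operatorname{adj}\mathsf T$ and $\mathsf T_{,v}\operatorname{adj}\mathsf T$ vanish at every $w_j$.

Their entries are polynomials in $k$ of degree at most $2N+1$, multiplied off the diagonal by $a/\rho$ and $\rho/a$ respectively. These polynomials are therefore multiples of $\Pi$. Comparison of the leading coefficients gives

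$$
\mathsf T_{,w}\mathsf T^{-1}=\frac1{1-|\nu|^2}\begin{pmatrix}-\bar\nu\nu_{,w}&\frac a\rho\nu_{,w}\\ \frac a\rho\bar\nu_{,w}&-\nu\bar\nu_{,w}\end{pmatrix},\qquad 
\mathsf T_{,v}\mathsf T^{-1}=\frac1{1-|\nu|^2}\begin{pmatrix}-\bar\nu\nu_{,v}&\frac\rho a\nu_{,v}\\ \frac\rho a\bar\nu_{,v}&-\nu\bar\nu_{,v}\end{pmatrix}.\tag{C.1}
$$

We have $(a/\rho)_{,v}=(\rho/a)_{,w}=(a/\rho-\rho/a)/2r^2$. The coefficient of $a/\rho$ in the upper right entry of the compatibility condition of (C.1) is then the Ernst equation (26).

In the limit $v\to\infty$, with $P$ rescaled as in (28), the determinant and the first equation (C.1) give

$$
P\bar P+(k-w)\,Q\bar Q=\Pi,\qquad \tfrac12Q+(w-k)\,Q_{,w}=\sigma_{,w}\bar P .\tag{C.2}
$$

Take $\tau\neq0$ and evaluate at $k=w$. Then $|P|^2=\Pi=\prod_j\rho_j^2$ and $\sigma_{,w}=Q/2\bar P$. The $k$-derivative of the first equation gives $|Q|^2=\Pi_{,k}-2\,\mathrm{Re}(P_{,k}\bar P)$. Thus

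$$
2|\sigma_{,w}|^2=\frac d{dw}\ln|\rho_0\cdots\rho_{2N}|-\mathrm{Re}\,\frac{P_{,k}}P\Big|_{k=w}.\tag{C.3}
$$

When (29) is differentiated with respect to $w$, only the column $\alpha_j\rho_j$ contributes, and it turns into $\alpha_j/2\rho_j$. Write $P=\sum p_l(w-k)^l$ and $Q=\sum q_l(w-k)^l$. The conjugate of (28), multiplied by $\alpha_j/\rho_j$, reads

$$
\sum_l\bar p_l\,\alpha_j\rho_j^{2l-1}=\sum_l\bar q_l\,\rho_j^{2l}.
$$

Modulo the other columns, we therefore have $\alpha_j/\rho_j=-(\bar p_1/\bar p_0)\,\alpha_j\rho_j$. Hence $\Delta_{,w}/\Delta=\bar P_{,k}/2\bar P$ at $k=w$, and (C.3) becomes

$$
\Gamma_{0,w}=-2|\sigma_{,w}|^2=\frac d{dw}\ln\frac{|\Delta|^2}{|\rho_0\cdots\rho_{2N}|},
$$

as used in (30).
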